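\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathscr C}
\newcommand{\CD}{\mathscr D}
\newcommand{\CE}{\mathscr E}
\newcommand{\CF}{\mathscr F}
\newcommand{\CG}{\mathscr G}
\newcommand{\CH}{\mathscr H}
\newcommand{\CK}{\mathscr K}
\newcommand{\CM}{\mathscr M}
\newcommand{\CX}{\mathscr X}
\newcommand{\HH}{\mathbb H}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Modop}{\mathrm{Mod}^{\mathrm{op}}}
\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\CP}{\mathrm{CP}}
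\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\fac}{\mathrm{fac}}
\newcommand{\ox}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\xra}{\xrightarrow}
\newcommand{\res}[3]{\langle #1|#2|#3\rangle}
\newcommand{\ttt}{\mathsf t}

\begin{document}
\title{Monoidal centres and the isotropy of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathrm{Mod}$ be the monoidal bicategory of small categories and two-sided modules. A fibration $\pi:\CH\to\CC$ determines a monoidale $\HH$ in the pointwise-monoidal bicategory $\Ps(\CC,\Modop)$. Nikoli\'c and Street computed its full monoidal centre when $\CH$ and $\CC$ are groupoids. We remove both hypotheses. For every small category $\CC$, the objects of the monoidal centre $\Z\Ps(\CC,\Modop)$ are the Giraud--Conduch\'e functors into $\CC$ equipped with a natural automorphism. For every fibration between small categories, and indeed whenever $\HH$ is a monoidale, the full centre exists and is given by the category of elements of the isotropy group of $\CH$. We also determine exactly which $\CC$ have a centre of the form $\Ps(\CD,\Modop)$, and give a criterion for an arbitrary monoidale to have a full centre.
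\end{abstract}

\tableofcontents

\section*{Introduction}

An automorphism of an object in a groupoid can be carried along any morphism by conjugation. In a general category it may be carried along a morphism in many ways, or in none, and a coherent choice of ways is extra structure. An automorphism with this structure is an inner automorphism in the sense of Bergman \cite{Bergman}. The inner automorphisms in a category $\CH$ form the isotropy group, in the sense of Funk, Hofstra and Steinberg \cite{FHS}, of the topos $[\CH,\Set]$. Our theme is that they govern full centres once inverses are no longer available.

The full centre of a monoid in a monoidal category is due to Davydov \cite{Davydov}. Using the centre pieces of \cite{StreetCentre}, Nikoli\'c and Street \cite{NS} defined it for a monoidale (pseudomonoid) in a monoidal bicategory. They showed, for a groupoid $\CG$ with groupoid of automorphisms $\CG^{\aut}$, that
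\[
\Z\Ps(\CG,\Modop)\simeq\Ps(\CG^{\aut},\Modop).
\]
Their concluding result says that, for a fibration $\CH\to\CG$ between groupoids, the full centre of the associated monoidale $\HH$ comes from $\CH^{\aut}\to\CG^{\aut}$. Xu \cite{Xu} has since developed the general theory of full centres in monoidal 2-categories, including Morita invariance, with examples from graded and braided fusion categories. One dimension lower, Day, Panchadcharam and Street \cite{DPS} had described the lax centre of the cartesian monoidal category $[\CH,\Set]$ for any small $\CH$; also see \cite{DS}.

In Section~\ref{sec:bicat} we describe $\CM=\Ps(\CC,\Modop)$ in terms of categories and modules over an arbitrary small category $\CC$, and introduce the monoidale $\HH$ as a running example. Section~\ref{sec:review} recalls centres and centre pieces. Section~\ref{sec:inner} establishes the universal property of inner automorphisms on which the later calculations rest.

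The centre $\Z\CM$ is computed in Section~\ref{sec:centre}. Its objects are the Giraud--Conduch\'e functors $\CF\to\CC$ with a natural automorphism. We start from the Yoneda argument of \cite[Section 2]{NS}, and show in addition that every coherence condition can be tested at the unit object.

In Section~\ref{sec:fac} we ask when $\Z\CM$ is again a bicategory of pseudofunctors. We prove that it is biequivalent to some $\Ps(\CD,\Modop)$, by any biequivalence at all, if and only if automorphisms of factorisations in $\CC$ satisfy a Segal condition. There is a finite category, with all endomorphisms invertible, for which this fails. Section~\ref{sec:exist} gives a necessary and sufficient condition for a monoidale in $\CM$ to have a full centre, and an example which has none although its fibres are symmetric categorical groups.

The main result is Theorem~\ref{thm:main} in the final section. \emph{For every fibration $\CH\to\CC$ between small categories, $\HH$ has a full centre, and its total category is the category $\CH^{\inn}$ of inner automorphisms in $\CH$.} The theorem covers every functor for which $\HH$ is a monoidale, and also gives the full lax centre and the braided structure. Our arguments use the disjointness of coproducts of sets throughout, and we make no claim about $k$-linear analogues.

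\section{The bicategory of pseudofunctors and two-sided modules}\label{sec:bicat}

The objects of $\Modop$ are small categories. A morphism $M:A\to B$, called a \emph{module}, is a functor $A^{\op}\times B\to\Set$, and composition is by coends. Put $\widehat A=[A,\Set]$ and $[x]=A(x,-)$. We identify $M$ with the cocontinuous functor $\widehat A\to\widehat B$ taking $[x]$ to $M(x,-)$. The tensor product is cartesian product of categories; $X\bx Y\in\widehat{A\times B}$ is the external product of $X\in\widehat A$ and $Y\in\widehat B$.

Fix a small category $\CC$. Let $\CM=\CM_{\CC}=\Ps(\CC,\Modop)$ be the bicategory of pseudofunctors, pseudonatural transformations and modifications. It has the pointwise tensor product, whose unit $I$ is constant at $\mathbf 1$. For $F\in\CM$, $a:p\to q$ and $Y\in\widehat{Fp}$, we abbreviate $(Fa)Y$ to $aY$.

Each $F\in\CM$ has a \emph{total category} $\CF$ with a functor $\pi_F:\CF\to\CC$. The fibre over $p$ is $Fp$, and the set $\CF_a(s,t)$ of morphisms over $a$ is $(Fa)(s,t)$. By B\'enabou's correspondence (see \cite{StreetPowerful}), the functors so obtained are precisely the Giraud--Conduch\'e functors: those for which composition
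\begin{equation}\label{eq:GC}
\int^{t\in Fq}\CF_a(s,t)\times\CF_b(t,t')\longrightarrow\CF_{ba}(s,t')
\end{equation}
is bijective for all $p\xra{a}q\xra{b}r$. For $y\in Y(s)$ and $f\in\CF_a(s,t)$, we write $f\cdot y\in(aY)(t)$ for the class of $(y,f)$. Anything lying over an identity is called \emph{vertical}.

Morphisms $h:E\to F$ have a similar description. Put $h_a=Fa\circ h_p\cong h_q\circ Ea$ and $h(x,t)=\sum_a h_a(x,t)$. The pseudonaturality axioms make this a functor $\CE^{\op}\times\CF\to\Set$ over $\CC(\pi_E-,\pi_F-)$. We say that $e\in h(x,t)$ is an \emph{element} of $h$ from $x$ to $t$, and write $fem$ for the result of acting by $f$ in $\CF$ and $m$ in $\CE$. The two action maps
\begin{equation}\label{eq:mor}
\int^{s\in Fp}h_{1_p}(x,s)\times\CF_a(s,t)\longrightarrow h_a(x,t)\longleftarrow\int^{x'\in Eq}\CE_a(x,x')\times h_{1_q}(x',t)
\end{equation}
are bijective. Conversely, a module over $\CC$ with this property gives a morphism in $\CM$: its constraints are read off from \eqref{eq:mor}, and their axioms follow from associativity of the actions. Modifications are the module morphisms over $\CC$. The module of $1_F$ is the hom functor of $\CF$.

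Call an object \emph{connected} when the functor it represents preserves coproducts. The modules satisfying \eqref{eq:mor} are closed under colimits and coproduct summands in a presheaf category. So every morphism of $\CM$ is, essentially uniquely, a coproduct of connected morphisms, its \emph{components}. Composition preserves colimits in each variable.

Let $R_p\in\CM$ take $q$ to the discrete category $\CC(p,q)$; its total category is $p/\CC$. The bicategorical Yoneda lemma \cite{StreetFib} gives
\begin{equation}\label{eq:yoneda}
\CM(R_p,F)\simeq\widehat{Fp},
\end{equation}
under which $Y$ corresponds to the morphism $[c]\mapsto cY$. A morphism of $\CM$ is an equivalence if all its components $h_p$ are.

\begin{example}\label{ex:H}
Let $\pi:\CH\to\CC$ be Giraud--Conduch\'e, with pseudofunctor $\HH$. Each fibre carries the promonoidal structure
\[
\square_p(s,s';t)=\HH p(s,t)\times\HH p(s',t),\qquad J_p(t)=1,
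\]
whose convolution is cartesian product in $\widehat{\HH p}$. A functor between cartesian monoidal categories has a strong monoidal structure if and only if it preserves finite products, and the structure is then unique. Hence these promonoidal structures underlie a monoidale $\HH$ in $\CM$ if and only if every functor $Y\mapsto aY$ preserves finite products. In this case we call $\pi$ \emph{multiplicative}.

Every fibration is multiplicative: from $\CH_a(s,t)\cong\HH p(s,a^*t)$ we get $aY\cong Y\circ a^*$. For a fibration between groupoids, $\HH$ is the monoidale of \cite[Section 6]{NS}.
\end{example}

\section{Review of centres and centre pieces}\label{sec:review}

We use the definitions of \cite[Sections 2 and 3]{NS}, which follow \cite{BN,Crans,StreetCentre}, and suppress the constraints of $\CM$.

An object of $\Z\CM$ is a triple $(F,u,\zeta)$. Here $u_K:F\ox K\to K\ox F$ is a pseudonatural equivalence with $u_I=1$, and $\zeta_{K,L}:u_{K\ox L}\Rightarrow(1\ox u_L)(u_K\ox1)$ is an invertible modification with $\zeta_{I,K}=1=\zeta_{K,I}$. The two resulting decompositions of $u_{K\ox L\ox N}$ must agree. A morphism $(F,u,\zeta)\to(F',u',\zeta')$ is a morphism $h:F\to F'$ with an invertible modification $\varphi_K:(1\ox h)u_K\Rightarrow u'_K(h\ox1)$ which is compatible with $\zeta,\zeta'$ and has $\varphi_I=1$. A 2-cell is a 2-cell of $\CM$ commuting with the $\varphi$'s. (With constraints restored, $u_I=1$ is a specified invertible 2-cell through which the other normalisations are read.) The half-braiding of $F\ox F'$ is $(u\ox1)(1\ox u')$, and the braiding has underlying morphism $u_{F'}$.

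Let $A$ be a monoidale with multiplication $P$ and unit $J$, and let $(E,u,\zeta)\in\Z\CM$. A \emph{lax centre piece} is a morphism $h:E\to A$ with a 2-cell
\[
\gamma:P(h\ox1)\Longrightarrow P(1\ox h)\,u_A
\]
satisfying two conditions. The \emph{unit condition} says that $\gamma$ restricts along $1\ox J$ to the identity of $h$. The \emph{descent condition} says that its restriction along $1\ox P$ is the composite of two copies of $\gamma$, one for each factor $A$. It is a \emph{centre piece} when $\gamma$ is invertible. Morphisms are 2-cells $h\Rightarrow h'$ commuting with the $\gamma$'s. This gives categories $\CP_\ell(E,A)$ and $\CP(E,A)$, pseudofunctorial in $E\in\Z\CM$ by precomposition. Birepresenting objects are the \emph{full lax centre} and the \emph{full centre} of $A$.

A full centre, with universal centre piece $(z,\gamma)$, is a braided monoidale in $\Z\CM$ \cite[Section 3]{NS}. Its unit classifies $J$. Its multiplication classifies $P(z\ox z)$ equipped with the composite of two copies of $\gamma$. Its braiding is the 2-cell which $z$ takes to the restriction of $\gamma$ along $1\ox z$.

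\section{Inner automorphisms and marked morphisms}\label{sec:inner}

Let $F\in\CM$ and let $W:\CF\to\Set$ be a functor. A \emph{$W$-labelling} of $h:E\to F$ is a family of functions $\ell:h(x,t)\to Wt$ with $\ell(fem)=f\ell(e)$.

\begin{lemma}\label{lem:slice}
The category of elements of $W$ is the total category of an object $F_W\in\CM$. There is a morphism $z:F_W\to F$ with $z((s,w),t)=\CF(s,t)$, labelled by $f\mapsto fw$. Composition with $z$ is an equivalence from $\CM(E,F_W)$ to the category of $W$-labelled morphisms $E\to F$ and label-preserving 2-cells.
\end{lemma}

\begin{proof}
A factorisation of $f:(s,w)\to(t,fw)$ is the same as a factorisation of $f$ in $\CF$, so \eqref{eq:GC} is inherited. Modules $k$ over $\CC$ from $\CE$ to the category of elements are equivalent to labelled modules $h$ from $\CE$ to $\CF$, by
\[
h(x,t)=\sum_{w\in Wt}k(x,(t,w)).
\]
Each map \eqref{eq:mor} for $h$ is the sum over $w\in Wt$ of the corresponding maps for $k$. Thus $h$ is a morphism of $\CM$ if and only if $k$ is. The identity of $F_W$ corresponds to $z$. Finally $z_p$ is the functor which sums over $w$, so $h\cong z\circ k$ naturally in $k$.
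\end{proof}

Now take a functor $\phi:\CF\to\CX$ and a set $\Lambda$ of endomorphisms in $\CX$. Let $W_{\phi,\Lambda}(s)$ consist of the families $w=(w_f)$, indexed by the morphisms $f:s\to t$, in which $w_f:\phi t\to\phi t$ belongs to $\Lambda$ and
\[
\phi(f')\,w_f=w_{f'f}\,\phi(f')\qquad\text{for all } s\xra{f}t\xra{f'}t'.
\]
This is a functor of $s$ by $(fw)_{f'}=w_{f'f}$. We write $w_1$ for $w_{1_s}$.

\begin{definition}
A \emph{$(\phi,\Lambda)$-marking} of $h:E\to F$ assigns to each vertical element $e\in h(x,s)$ an endomorphism $\omega(e)\in\Lambda$ of $\phi s$, in such a way that
\begin{equation}\label{eq:mark}
\phi(f)\,\omega(e)=\omega(e')\,\phi(f)\qquad\text{whenever $e,e'$ are vertical and } fe=e'm .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:mark}
For $W=W_{\phi,\Lambda}$, composition with $z$ is an equivalence from $\CM(E,F_W)$ to the category of $(\phi,\Lambda)$-marked morphisms $E\to F$ and mark-preserving 2-cells. For $k:E\to F_W$, the vertical elements of $z\circ k$ coming from $k(x,(s,w))$ have mark $w_1$.
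\end{proposition}

\begin{proof}
By Lemma~\ref{lem:slice}, it suffices to match labellings with markings. Given $\ell$, put $\omega(e)=\ell(e)_1$. If $fe=e'm$ then $\ell(e')=f\ell(e)$, so $\omega(e')=\ell(e)_f$ and \eqref{eq:mark} holds.

Conversely, let $\omega$ be a marking. Taking $f=1$ in \eqref{eq:mark} gives $\omega(e'm)=\omega(e')$ for vertical $m$. By the second bijection in \eqref{eq:mor}, $\omega$ extends uniquely to all elements of $h$ so that $\omega(em)=\omega(e)$ for all $e$ and $m$. Given any $e$ and $f$, write $e=e_1m_1$ and $fe_1=e_2m_2$ with $e_1,e_2$ vertical. Then $\omega(e)=\omega(e_1)$ and $\omega(fe)=\omega(e_2)$, so
\[
\phi(f)\,\omega(e)=\omega(fe)\,\phi(f).
\]
Hence $\ell(e)_f=\omega(fe)$ defines a labelling. Every labelling satisfies $\ell(e)_f=\ell(fe)_1$ and $\ell(em)=\ell(e)$, so the constructions are mutually inverse. The same formulas show that a 2-cell preserves labels if and only if it preserves marks.
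\end{proof}

\begin{example}\label{ex:inn}
Return to $\pi:\CH\to\CC$. Take $\phi=1_{\CH}$ and let $\Lambda$ consist of the automorphisms. Then $W(s)$ is the group $\Inn_{\CH}(s)$ of natural automorphisms of the projection $s/\CH\to\CH$. The functor $\Inn_{\CH}$ is the isotropy group of $[\CH,\Set]$ \cite{FHS}. We write $\CH^{\inn}$ for its category of elements and $\HH^{\inn}$ for the corresponding object of $\CM$. Taking instead for $\Lambda$ the endomorphisms which $\pi$ inverts, we obtain an object $\HH^{\inn}_\ell$.

If $\CH$ is a groupoid then $w_f=fw_1f^{-1}$, so $\CH^{\inn}\cong\CH^{\aut}$.
\end{example}

\section{The centre over an arbitrary category}\label{sec:centre}

The following terminology is borrowed from the crossed $G$-sets of Freyd and Yetter \cite{FY}.

\begin{definition}
A \emph{crossing} on $F\in\CM$ is a natural automorphism of $\pi_F$. So each $x\in Fp$ has a \emph{degree} $|x|$, an automorphism of $p$, and $|y|a=a|x|$ whenever $\CF_a(x,y)\neq\varnothing$. A morphism between crossed objects is \emph{graded} when the two ends of each vertical element have the same degree. Crossed objects, graded morphisms and all 2-cells between them form a bicategory $\Cr=\Cr(\CC)$.
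\end{definition}

Degree is constant on connected components of a fibre. Hence the identity module of $Fp$ is a coproduct $\sum_g\Pi_g$, where $\Pi_g$ is supported on the objects of degree $g$. Graded morphisms are closed under colimits and summands, so they too are coproducts of connected ones.

Fix small categories $A,B$, objects $p,q\in\CC$ and $n\geq1$. By an \emph{operation} we mean a family of modules
\[
A\times K_1p\times\dots\times K_np\longrightarrow K_1q\times\dots\times K_nq\times B
\]
pseudonatural in $K_1,\dots,K_n\in\CM$.

\begin{lemma}\label{lem:op}
The category of operations and modifications is equivalent to the category of families of modules $M_c:A\to B$ indexed by $c\in\CC(p,q)^n$. The operation corresponding to $(M_c)$ is
\begin{equation}\label{eq:op}
X\bx Y_1\bx\dots\bx Y_n\longmapsto\sum_c c_1Y_1\bx\dots\bx c_nY_n\bx M_cX .
\end{equation}
Evaluation at $K_1=\dots=K_n=I$ takes it to $\sum_cM_c$, and is faithful.
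\end{lemma}

\begin{proof}
An operation is a pseudonatural family of functors
\[
\textstyle\prod_i\widehat{K_ip}\longrightarrow\Modop(A,\;K_1q\times\dots\times K_nq\times B)
\]
which are cocontinuous in each variable. Ignore cocontinuity for the moment. By \eqref{eq:yoneda}, the domain is birepresented by $(R_p,\dots,R_p)\in\CM^n$. By the Yoneda lemma, pseudonatural families are therefore equivalent to objects of $\Modop(A,\CC(p,q)^n\times B)$, that is, to families $(M_c)$. The functors recovered from $(M_c)$ are \eqref{eq:op}, and these are cocontinuous in each variable. Faithfulness holds because coproduct injections of modules are monic.
\end{proof}

\begin{theorem}\label{thm:centre}
For every small category $\CC$ there is a biequivalence $\Z\CM\simeq\Cr(\CC)$ over $\CM$. A crossed object $F$ has half-braiding
\begin{equation}\label{eq:u}
u_{K,p}(X\bx Y)=\sum_g gY\bx\Pi_gX .
\end{equation}
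The tensor product of crossed objects has degrees $|(x,x')|=|x|\,|x'|$.
\end{theorem}

\begin{proof}
A pseudonatural transformation $u:F\ox-\to-\ox F$ consists of operations $u_{-,p}$ and invertible modifications
\[
\theta_{K,a}:(Ka\times Fa)\,u_{K,p}\Longrightarrow u_{K,q}\,(Fa\times Ka),
\]
subject to unit and composition axioms. These axioms, and all the remaining axioms for objects, morphisms and 2-cells of $\Z\CM$, are equations between modifications of operations with $n\leq3$. By Lemma~\ref{lem:op} they may be tested with all variables equal to $I$. There they hold trivially as soon as $\theta_{I,a}$, $\zeta_{I,I}$ and $\varphi_I$ are identities. So we need only examine the existence and uniqueness of normalised data.

Let $(F,u,\zeta)\in\Z\CM$. The operation $u_{-,p}$ corresponds to modules $\Pi_g:Fp\to Fp$ indexed by the endomorphisms $g$ of $p$. Since $u_I=1$, they partition the hom functor of $Fp$. Define $|x|$ by $1_x\in\Pi_{|x|}(x,x)$. A vertical $v:x\to y$ satisfies $v=v1_x=1_yv$, and so lies in both $\Pi_{|x|}$ and $\Pi_{|y|}$. Thus $|x|=|y|$, and $\Pi_g$ is the summand supported on objects of degree $g$.

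The equivalence $u_{R_p,p}$ is left Kan extension along the functor
\[
Fp\times\CC(p,p)\to\CC(p,p)\times Fp,\qquad(x,c)\mapsto(|x|c,x).
\]
That functor is therefore bijective on connected components. Hence $c\mapsto|x|c$ is bijective, and $|x|$ is invertible.

The domain and codomain of $\theta_{-,a}$ correspond to the families
\begin{equation}\label{eq:MM}
M_c=\sum_{ag=c}Fa\circ\Pi_g,\qquad M'_c=\sum_{g'a=c}\Pi_{g'}\circ Fa
\end{equation}
of submodules of $Fa$. Thus $\theta_{-,a}$ is a family of isomorphisms $M_c\cong M'_c$ whose sum $\theta_{I,a}$ is the identity of $Fa$. Such a family exists if and only if $M_c=M'_c$ for all $c$. An element of $\CF_a(x,y)$ lies in $M_{a|x|}$ and in $M'_{|y|a}$, so this says exactly that degree is natural. We have obtained a crossing.

Conversely, given a crossing, define $u_{-,p}$ by \eqref{eq:u}. It is an equivalence, with inverse $Y\bx X\mapsto\sum_g\Pi_gX\bx g^{-1}Y$. The equality of the families \eqref{eq:MM} provides $\theta$. The domain of $\zeta$ corresponds to the family whose $(g,g')$ entry is $\Pi_g$ if $g=g'$ and is empty otherwise. Its codomain corresponds to the family $\Pi_{g'}\Pi_g$. These are the same summands of the identity, which provides $\zeta$. So every crossing arises.

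Now let $h:F\to F'$ be a morphism of $\CM$ between central objects. A normalised $\varphi$ amounts to isomorphisms $h_p\Pi_g\cong\Pi'_gh_p$ whose sum is the identity of $h_p$. These exist if and only if $h$ is graded, and are then unique. By the first paragraph, $(h,\varphi)$ is then a morphism of $\Z\CM$, and every 2-cell of $\CM$ between such morphisms belongs to $\Z\CM$.

Thus $\Z\CM\to\Cr$ is surjective on objects and an isomorphism on homcategories. The degree formula follows by applying \eqref{eq:u} twice.
\end{proof}

From now on we identify $\Z\CM$ with $\Cr$.

\begin{corollary}\label{cor:adj}
The forgetful pseudofunctor $\Z\CM\to\CM$ has a right and a left biadjoint. The left biadjoint takes $E$ to the category of elements of the presheaf
\[
x\longmapsto\{\text{natural automorphisms of }\CE/x\to\CC\},
\]
with $|(x,w)|=w_1$. Its unit has module $(x',(x,w))\mapsto\CE(x',x)$.
\end{corollary}

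\begin{proof}
Take $W=W_{\pi_F,\Lambda}$ with $\Lambda$ the automorphisms in $\CC$, and cross $F_W$ by $|(s,w)|=w_1$. Let $E$ be crossed. By Proposition~\ref{prop:mark}, graded morphisms $E\to F_W$ correspond to marked morphisms $h:E\to F$ with $\omega(e)=|x|$ for all vertical $e\in h(x,s)$. This formula defines a marking on every $h$, because $fe=e'm$ implies $\pi_Ff=\pi_Em$ and degree is natural. All 2-cells preserve it. So $\Cr(E,F_W)\simeq\CM(E,F)$.

Passing to opposite total categories identifies $\CM_{\CC^{\op}}$ with $(\CM_{\CC})^{\op}$, interchanging the two maps \eqref{eq:mor}. It preserves crossings and graded morphisms. So the statement about the left biadjoint is the dual of the one just proved.
\end{proof}

\section{Automorphisms of factorisations}\label{sec:fac}

For $a:p\to q$ in $\CC$, let $D(a)$ be the set of families $\xi=(\xi_{c,b})$, indexed by the factorisations $p\xra{b}r\xra{c}q$ of $a$, where $\xi_{c,b}$ is an automorphism of $r$ and
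\[
d\,\xi_{cd,b}=\xi_{c,db}\,d\qquad\text{whenever } a=cdb .
\]
Each $\xi\in D(kaj)$ restricts to $\xi\res kaj\in D(a)$, with $\xi\res kaj_{c,b}=\xi_{kc,bj}$. In particular $\xi\in D(a)$ has a source $\xi^-=\xi\res a{1_p}1\in D(1_p)$ and a target $\xi^+=\xi\res1{1_q}a\in D(1_q)$.

\begin{definition}
We say $\CC$ satisfies the \emph{Segal condition} when, for all $p\xra{a}q\xra{b}r$, the function
\[
\sigma_{b,a}:D(ba)\longrightarrow\{(\eta,\xi)\in D(b)\times D(a):\eta^-=\xi^+\},\qquad
\chi\longmapsto(\chi\res1ba,\ \chi\res ba1),
\]
is bijective. In this case $\CC^{\fac}$ is the category with objects $(p,\epsilon)$ for $\epsilon\in D(1_p)$, morphisms $(a,\xi):(p,\xi^-)\to(q,\xi^+)$ for $\xi\in D(a)$, and composition given by the $\sigma_{b,a}^{-1}$.
\end{definition}

The identities are the $(1_p,\epsilon)$. Composition is associative because an element of $D(cba)$ is determined by its restrictions to $a$, $b$ and $c$.

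\begin{remark}
Categories of factorisations are used in the study of discrete Conduch\'e functors by Johnstone \cite{Johnstone} and Bunge--Niefield \cite{BungeNiefield}. Our $D$ is a presheaf on the twisted arrow category of $\CC$. By Kock--Spivak \cite{KS} it determines a decomposition space over $\CC$, and the condition above says that this is a category. We shall not need this interpretation.
\end{remark}

\begin{proposition}\label{prop:segal}
If $\CC$ satisfies the Segal condition, then composing total categories with the projection $\CC^{\fac}\to\CC$ gives a biequivalence $\Ps(\CC^{\fac},\Modop)\simeq\Z\CM$.
\end{proposition}

\begin{proof}
The projection has the natural automorphism $|(p,\epsilon)|=\epsilon_{1,1}$. Its fibres are discrete, and it lifts factorisations uniquely by the Segal condition. So, for a category or module over $\CC^{\fac}$, each map \eqref{eq:GC} or \eqref{eq:mor} over $\CC$ is a sum of the corresponding maps over $\CC^{\fac}$. The conditions over $\CC$ and over $\CC^{\fac}$ are therefore equivalent. In particular we obtain a pseudofunctor $\Ps(\CC^{\fac},\Modop)\to\Cr$. We show that crossed objects, graded morphisms and 2-cells lift uniquely to $\CC^{\fac}$.

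Let $h:E\to F$ be graded and let $e$ be an element over $a=cb$. Since $h_{cb}\cong Fc\circ h_r\circ Eb$, we can write $e=fe_0m$ with $f$ over $c$, with $m$ over $b$, and with $e_0$ vertical. This expression is unique up to moving vertical morphisms between the factors. So the common degree $\xi(e)_{c,b}$ of the two ends of $e_0$ is well defined.

If $a=cdb$, write $e=ff'e_0m$ with $f'$ over $d$, and $f'e_0=e_1m'$ with $e_1$ vertical. Naturality of degree along $f'$ gives $d\,\xi(e)_{cd,b}=\xi(e)_{c,db}\,d$. Thus $\xi(e)\in D(a)$. Taking $h$ to be an identity, we also obtain $\xi(f)$ and $\xi(m)$ for morphisms of the total categories. We claim that
\begin{equation}\label{eq:xi}
\sigma\,\xi(fe)=(\xi(f),\xi(e)),\qquad\sigma\,\xi(em)=(\xi(e),\xi(m)).
\end{equation}
A decomposition of $e$ gives one of $fe$ with the same middle element. If $f=f_2f_1$, writing $f_1e=e_0m$ gives a decomposition of $fe$ whose middle element ends at the domain of $f_2$. This proves the first formula, and the second is dual.

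By \eqref{eq:xi}, the assignments $s\mapsto(\pi_Fs,\xi(1_s))$ and $f\mapsto(\pi_Ff,\xi(f))$ define a functor $\CF\to\CC^{\fac}$ inducing the given crossing. Likewise $e\mapsto(a,\xi(e))$ makes $h$ a module over $\CC^{\fac}$. Every 2-cell preserves decompositions, and hence preserves $\xi$.

For uniqueness, suppose in some lifting that $e$ lies over $(a,\xi)$. A decomposition $e=fe_0m$ over $a=cb$ factorises $(a,\xi)$ through $(r,\xi\res c1b)$, which has degree $\xi_{c,b}$. So $\xi(e)=\xi$.
\end{proof}

We now prepare for the converse, making no assumption on $\CC$. Let $T_p\in\Cr$ be the value at $R_p$ of the left biadjoint in Corollary~\ref{cor:adj}. The slice of $p/\CC$ over $a$ is the category of factorisations of $a$. So $T_pq$ is the discrete category of pairs $(a,\xi)$ with $a:p\to q$ and $\xi\in D(a)$, and
\[
|(a,\xi)|=\xi_{1,a},\qquad d\,[a,\xi]=\sum_{\xi'\res da1=\xi}[da,\xi'].
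\]
Put $\tau_p=\sum_{\epsilon\in D(1_p)}[1_p,\epsilon]$. By \eqref{eq:yoneda} and the formula for the unit,
\begin{equation}\label{eq:T}
\Cr(T_p,F)\simeq\widehat{Fp},\qquad k\mapsto k_p\tau_p .
\end{equation}
The object $T_p$ is the direct sum of objects $T_\epsilon$, for $\epsilon\in D(1_p)$, where $T_\epsilon$ consists of the $(a,\xi)$ with $\xi^-=\epsilon$.

\begin{lemma}\label{lem:T}
The category $\Cr(T_{\epsilon'},T_\epsilon)$ is a power of $\Set$. Its connected objects $\ttt_{a,\xi}$ are indexed by the pairs $(a,\xi)$ with $\xi^-=\epsilon$ and $\xi^+=\epsilon'$. The identity of $T_\epsilon$ is $\ttt_{1,\epsilon}$, and
\begin{equation}\label{eq:hall}
\ttt_{a,\xi}\circ\ttt_{b,\eta}\cong\sum_{\sigma_{b,a}\chi=(\eta,\xi)}\ttt_{ba,\chi}.
\end{equation}
\end{lemma}

\begin{proof}
For $a:p\to q$ and $\xi\in D(a)$, define $\ttt_{a,\xi}:T_q\to T_p$ by
\[
\ttt_{a,\xi}[b,\eta]=\sum_{\sigma_{b,a}\chi=(\eta,\xi)}[ba,\chi].
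\]
Both $c\,(\ttt_{a,\xi}[b,\eta])$ and $\ttt_{a,\xi}(c\,[b,\eta])$ are the sum, without repetitions, of the $[cba,\chi']$ with $\chi'\res cba=\eta$ and $\chi'\res{cb}a1=\xi$. So there are unique constraints making $\ttt_{a,\xi}$ a morphism. It is graded since $\chi_{1,ba}=\eta_{1,b}$. It vanishes outside $T_{\xi^+}$, lands in $T_{\xi^-}$, and takes $\tau_q$ to $[a,\xi]$. All the assertions now follow from \eqref{eq:T}.
\end{proof}

\begin{lemma}\label{lem:gen}
Let $(P_d)$ be a family in $\Cr$ such that the $\Cr(P_d,-)$ jointly reflect equivalences. For each $T=T_\epsilon$ there are connected morphisms $T\xra{i}P_d\xra{r}T$ and a 2-cell $1_T\Rightarrow ri$. The same holds with $\CM_{\CD}$ in place of $\Cr$ and a representable in place of $T$.
\end{lemma}

\begin{proof}
Consider those objects of the total category of $T$ at which some element of some morphism $P_d\to T$ ends. They are closed under outgoing morphisms, so they form the category of elements of a subterminal functor $W$. Give $T_W$ the restricted crossing. By Lemma~\ref{lem:slice}, $\Cr(E,T_W)$ is equivalent to the full subcategory of $\Cr(E,T)$ consisting of the morphisms whose elements all end at such objects. For $E=P_d$ this is everything. Hence $T_W\to T$ is an equivalence, and taking $E=T$ shows that $W$ is terminal.

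So some element of some $r:P_d\to T$ ends at $(1_p,\epsilon)$. By \eqref{eq:mor} we may take it to be vertical, and it is then a map $[1_p,\epsilon]\to r_p[x]$. Under \eqref{eq:T}, this is a 2-cell from the projection $T_p\to T$ to $r\circ i'$, where $i':T_p\to P_d$ classifies $[x]$. Restricting to $T$ gives $1_T\Rightarrow ri$. As $1_T$ is connected, we can replace $r$ and $i$ by suitable components.

In $\CM_{\CD}$ the proof is the same, using \eqref{eq:yoneda} and omitting the restriction.
\end{proof}

Call a triple $(X,Y,Z)$ of crossed objects \emph{tame} when every composite of connected morphisms $X\to Y\to Z$ is connected.

\begin{lemma}\label{lem:tame}
Suppose given $T\xra{i}P\xra{r}T$ and a 2-cell $1_T\Rightarrow ri$. If $(X,Y,P)$ is tame then so is $(X,Y,T)$. If $(P,Y,Z)$ is tame then so is $(T,Y,Z)$.
\end{lemma}

\begin{proof}
Write $\pi_0(k)$ for the set of components of a morphism $k$; it is functorial in $k$. Composition preserves coproducts, so each component of $lk$ lies in the composite of one component of $l$ with one component of $k$. This gives natural maps $\pi_0(l)\leftarrow\pi_0(lk)\to\pi_0(k)$. For any $y$ with codomain $T$, the composite
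\[
\pi_0(y)\longrightarrow\pi_0(riy)\longrightarrow\pi_0(iy)\longrightarrow\pi_0(y),
\]
whose first map is induced by the 2-cell, is the identity.

Take connected $b:X\to Y$ and $y:Y\to T$. The maps just displayed, for $y$ and for $yb$, commute with the maps $\pi_0(-\,b)\to\pi_0(-)$. They therefore exhibit $\pi_0(yb)\to\pi_0(y)$ as a retract of $\pi_0(iyb)\to\pi_0(iy)$. The latter is bijective if $(X,Y,P)$ is tame, and then $yb$ is connected. Reversing the order of composition proves the second assertion.
\end{proof}

\begin{theorem}\label{thm:segal}
The bicategory $\Z\Ps(\CC,\Modop)$ is biequivalent to $\Ps(\CD,\Modop)$ for some small category $\CD$ if and only if $\CC$ satisfies the Segal condition. Any such $\CD$ has the same idempotent completion as $\CC^{\fac}$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:segal}. Suppose given a biequivalence, and let $P_d\in\Cr$ correspond to $R_d\in\CM_{\CD}$. By \eqref{eq:yoneda}, the $P_d$ satisfy the hypothesis of Lemma~\ref{lem:gen}. Moreover, connected morphisms $P_{d'}\to P_d$ correspond to morphisms $d\to d'$ and compose accordingly. So triples of $P_d$'s are tame.

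Let $\mathscr O$ be the family consisting of all the $P_d$ and all the $T_\epsilon$. By Lemmas~\ref{lem:gen} and~\ref{lem:tame}, the triple $(X,P_d,Z)$ is tame for all $X,Z\in\mathscr O$. For $T=T_\epsilon$, choose $i$ and $r$ as in Lemma~\ref{lem:gen}. Then $ri$ is connected. Since $\Cr(T,T)$ is a power of $\Set$, the 2-cell $1_T\Rightarrow ri$ is invertible.

Let $k:X\to T$ and $l:T\to Z$ be connected, with $X,Z\in\mathscr O$. By tameness of $(X,P_d,T)$, the morphism $ik$ has as many components as $r(ik)\cong k$, and so is connected. Similarly $lr$ is connected. Hence $lk\cong(lr)(ik)$ is connected. Thus all triples from $\mathscr O$ are tame. By \eqref{eq:hall}, every $\sigma_{b,a}$ is bijective.

The isomorphism classes of connected morphisms between members of $\mathscr O$ now form a category. Its full subcategories on the $P_d$ and on the $T_\epsilon$ are $\CD^{\op}$ and $(\CC^{\fac})^{\op}$. We have seen that each $T_\epsilon$ is a retract of some $P_d$. The $\Cr(T_\epsilon,-)$ jointly reflect equivalences, by \eqref{eq:T} and because a pseudo-inverse of a graded morphism is graded. So the last sentence of Lemma~\ref{lem:gen} gives a 2-cell from $1_{P_d}$ to a composite of connected morphisms through some $T_\epsilon$. That composite is connected, and $\Cr(P_d,P_d)$ is a power of $\Set$. Hence $P_d$ is a retract of $T_\epsilon$, and the two idempotent completions agree.
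\end{proof}

For a groupoid $\CG$, any one component determines an element of $D(a)$ and may be chosen freely. So $\CG^{\fac}\cong\CG^{\aut}$, and we recover the biequivalence of \cite[Section 5]{NS}. A parenthetical remark there suggests replacing $\CG$ by any category whose endomorphisms are invertible. The next two examples show that the biequivalence does not extend so far.

\begin{example}
Let $\CC$ be the category of finite subsets of $\mathbb N$ and injections. For an inclusion $a:S\to S'$, an element of $D(a)$ is a permutation of $S'$ preserving every subset containing $S$. It is thus a permutation of $S$ extended by the identity. So $\xi\mapsto\xi^-$ is always bijective, and the Segal condition holds.

The objects of $\CC^{\fac}$ are finite sets with a permutation, and the number of points moved is constant on connected components. Hence $\CC^{\fac}$ has infinitely many components. The category $\CC^{\aut}$ of automorphisms and commuting squares has an initial object. By Theorem~\ref{thm:segal}, the centre is not biequivalent to $\Ps(\CC^{\aut},\Modop)$.
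\end{example}

\begin{example}
Let $\CC$ consist of the vector spaces $0$, $\mathbb F_2$, $\mathbb F_2^2$ and the injective linear maps. Take $0\xra{a}\mathbb F_2\xra{b}\mathbb F_2^2$. An element of $D(ba)$ is an automorphism of the plane preserving every line, so $D(ba)$ is trivial. So are $D(a)$ and $D(1_{\mathbb F_2})$. But $D(b)$ is the stabiliser of one line and has two elements. The Segal condition fails, and the centre is not biequivalent to any $\Ps(\CD,\Modop)$.
\end{example}

\section{Existence of full centres}\label{sec:exist}

Let $A$ be any monoidale in $\CM$, and write $\star$ for convolution in $\widehat{Ap}$. By \eqref{eq:u}, the 2-cell of a lax centre piece $h:E\to A$ has components
\begin{equation}\label{eq:gamma}
\gamma_{X,Y}:h_pX\star Y\longrightarrow\sum_g gY\star h_p\Pi_gX\qquad(X\in\widehat{Ep},\ Y\in\widehat{Ap}).
\end{equation}
Both sides are cocontinuous in $h$. So colimits of centre pieces are formed on the underlying morphisms, and precomposition is cocontinuous in each variable.

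\begin{proposition}\label{prop:exist}
The monoidale $A$ has a full centre $Z$ if and only if each $\CP(T_p,A)$ is equivalent to $\widehat B$ for some small category $B$. In this case $\widehat{Zp}\simeq\CP(T_p,A)$.
\end{proposition}

\begin{proof}
Necessity and the formula follow from \eqref{eq:T}. For sufficiency, identify $\widehat{Ep}$ with $\Cr(T_p,E)$ for each crossed $E$. The functors $a(-)$ and $\Pi_g$ become precomposition with the morphisms $\ttt_a:T_q\to T_p$ and $\kappa_g:T_p\to T_p$ classifying $a\tau_p$ and $\Pi_g\tau_p$. The $\ttt_a$ are pseudofunctorial in $a$. Also $\sum_g\kappa_g\cong1$, and $\kappa_g\ttt_a\kappa_{g'}$ is empty unless $g'a=ag$. So the same precompositions define a crossed object $Z$ with $\widehat{Zp}=\CP(T_p,A)$; the degrees come from the decomposition of the identity, as in the proof of Theorem~\ref{thm:centre}. We obtain functors
\[
\Phi:\CP(E,A)\longrightarrow\Cr(E,Z),\qquad\Phi(k)_p(X)=k\circ X,
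\]
pseudonatural in $E$.

Define cocontinuous functors $z_p:\widehat{Zp}\to\widehat{Ap}$ by $z_p(k)=k_p\tau_p$. Then $z_q(ak)\cong k_q(a\tau_p)$ and $z_p(\Pi_gk)\cong k_p(\Pi_g\tau_p)$. We may therefore define the pseudonaturality constraints of $z$, and its maps \eqref{eq:gamma}, at the object $k$ to be those of $k$ at $\tau_p$.

For any centre piece $k:E\to A$ and any $X\in\widehat{Ep}$, we have
\[
z_p\Phi(k)_p(X)=(k\circ X)_p\tau_p\cong k_pX .
\]
The constraints and the maps \eqref{eq:gamma} of $k\circ X$ at $\tau_p$ are, by definition of precomposition, those of $k$ at $X$. So these isomorphisms carry all the data of $z\circ\Phi(k)$ to that of $k$. They are natural in $k$ and compatible with precomposition.

Take $E=T_p$, so that $\Phi(k)$ is the morphism classifying $k\in\widehat{Zp}$. We see that each axiom for $z$ at $k$ is the same axiom for $k$ at $\tau_p$. Hence $z$ is a centre piece, and $z\circ\Phi(k)\cong k$ for every $E$ and $k$. Again taking $E=T_p$, we get $\Phi(z)_p(k)=z\circ\Phi(k)\cong k$, compatibly with the $\ttt_a$. Thus $\Phi(z)\cong1_Z$, and $\Phi(z\circ j)\cong\Phi(z)\circ j\cong j$ naturally in $j:E\to Z$. So $\Phi$ is an equivalence.
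\end{proof}

It is not enough that the individual fibres have centres.

\begin{example}\label{ex:none}
Let $\CC$ be the single arrow $a:0\to1$, so that $T_0=R_0$, and let $G$ be the group of order two. Let $A0$ be $G$ as a one-object monoidal category, let $A1$ be $G$ as a discrete monoidal category, and let $Aa$ be induced by the trivial monoidal functor. Both fibres are autonomous, and so have centres in $\Modop$ \cite[Section 4]{NS}. The convolution categories are those of $G$-sets and $G$-graded sets, and $aX$ is the orbit set $X/G$ in neutral degree.

An object of $\CK=\CP(T_0,A)$ is a $G$-set $X$ with compatible half-braidings on $X$ and $aX$. The first is unique, as the unit is the only representable. The second amounts to an involution of $X/G$. Compatibility is automatic since each $aY$ is a sum of copies of the unit. So $\CK$ is the category of $G$-sets with an involution on their set of orbits.

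Let $N\in\CK$ consist of two free orbits which are interchanged. Any object mapping to $N$ is a coproduct of copies of $N$. If $\CK\simeq\widehat B$, then some representable maps to $N$ and, being connected, is isomorphic to $N$. So $\CK(N,-)$ would preserve colimits. Now $G$ acts on the object $O$ consisting of one free orbit, with terminal quotient. But $\CK(N,O)$ has four elements, so its quotient by $G$ is not a singleton. Hence $A$ has no full centre.
\end{example}

\section{A full centre from an arbitrary fibration}\label{sec:main}

In contrast with Example~\ref{ex:none}, the monoidale $\HH$ always has a full centre. Cross the objects $\HH^{\inn}$ and $\HH^{\inn}_\ell$ of Example~\ref{ex:inn} by
\[
|(s,w)|=\pi(w_1).
\]
This is natural because $fw_1=w_ff$ and $(fw)_1=w_f$.

\begin{theorem}\label{thm:main}
Let $\pi:\CH\to\CC$ be a fibration between small categories or, more generally, any multiplicative functor. The full centre of the monoidale $\HH$ in $\Ps(\CC,\Modop)$ is $\HH^{\inn}$, and its full lax centre is $\HH^{\inn}_\ell$. In each case the universal piece is the morphism $z$ of Lemma~\ref{lem:slice}, with
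\[
\gamma(v,y)=(w_v\cdot y,\ v)
\]
for vertical $v\in z((s,w),t)$ and $y\in Y(t)$. The braided monoidale $\HH^{\inn}$ has multiplication
\[
\square_p((s,w),(s',w');(t,w''))=\{(v,v')\in\HH p(s,t)\times\HH p(s',t):(vw)(v'w')=w''\},
\]
unit $J_p(t,w)=1$ if $w=1$ and $\varnothing$ otherwise, and braiding $(v,v')\mapsto(w_vv',v)$.
\end{theorem}

\begin{proof}
Let $E$ be crossed and let $h:E\to\HH$ be a morphism. We show that lax centre piece structures on $h$ correspond to markings $\omega$, for $\phi=1_{\CH}$, which satisfy
\begin{equation}\label{eq:deg}
\pi\,\omega(e)=|x|\qquad\text{for all vertical } e\in h(x,s).
\end{equation}

By cocontinuity, the maps \eqref{eq:gamma} are determined by their values at representables $X=[x]$. For $x\in Ep$ of degree $g$, these are maps
\[
\gamma_{x,Y}:h_p(x,-)\times Y\longrightarrow gY\times h_p(x,-)
\]
natural in $x$ and in $Y\in\widehat{\HH p}$. By the unit condition and naturality along $Y\to1$, the second coordinate of $\gamma_{x,Y}(e,y)$ is $e$. For fixed $e\in h_p(x,s)$, the first coordinate is a function $Y(s)\to(gY)(s)$ natural in $Y$. By the Yoneda lemma it is given by a unique element $\omega(e)$ of $(g[s])(s)=\CH_g(s,s)$:
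\begin{equation}\label{eq:omega}
\gamma_{x,Y}(e,y)=(\omega(e)\cdot y,\ e).
\end{equation}

Conversely, take any family $\omega$ satisfying \eqref{eq:deg}. Then \eqref{eq:omega} is natural in $Y$. It is natural in $x$ and $s$ exactly when $\omega(em)=\omega(e)$ and $v\,\omega(e)=\omega(ve)\,v$ for vertical $m$ and $v$. These equations amount to the vertical instances of \eqref{eq:mark}. The unit condition holds. So does the descent condition, since both sides take $(e,y,y')$ to $(\omega(e)\cdot y,\ \omega(e)\cdot y',\ e)$.

It remains to express that $\gamma$ is a modification. For $a:p\to q$, this says that the constraints identify $a(\gamma_{x,Y})$ with $\gamma_{a[x],aY}$. Every $m:x\to x'$ over $a$ has $|x'|a=ag$, and $a(-)$ preserves products. So the constraints turn both into maps
\[
h_a(x,-)\times aY\longrightarrow(ag)Y\times h_a(x,-).
\]
The domain is isomorphic to $a(h_p(x,-)\times Y)$. Its elements are therefore the pairs $(fe,f\cdot y)$ with $e\in h_p(x,s)$, $y\in Y(s)$ and $f\in\CH_a(s,t)$. If $fe=e'm$ with $e'$ vertical, the two maps take this pair to
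\[
\big((f\,\omega(e))\cdot y,\ fe\big)\qquad\text{and}\qquad\big((\omega(e')\,f)\cdot y,\ fe\big)
\]
respectively. They agree for all $Y$ and $y$ if and only if $f\,\omega(e)=\omega(e')\,f$; for necessity take $Y=[s]$ and $y=1_s$. This is \eqref{eq:mark}, and the correspondence is established. By \eqref{eq:omega}, morphisms of lax centre pieces are the 2-cells preserving marks.

Next we show that $\gamma$ is invertible if and only if every $\omega(e)$ is. By \eqref{eq:omega}, invertibility of $\gamma$ means that each function $Y(s)\to(gY)(s)$, $y\mapsto\omega(e)\cdot y$, is bijective. If $\omega(e)$ is invertible, acting by its inverse gives the inverse function. For the converse, taking $Y$ representable shows that
\[
\omega(e)\circ-:\CH_{1_p}(s',s)\longrightarrow\CH_g(s',s)
\]
is bijective for every $s'\in\HH p$. By \eqref{eq:GC} we can write $1_s=f_2f_1$ with $f_1$ over $g^{-1}$ and $f_2$ over $g$. Then $f_2=\omega(e)v$ for a vertical $v$, so $r=vf_1$ satisfies $\omega(e)r=1_s$. Now $r\,\omega(e)$ is vertical and $\omega(e)\,r\,\omega(e)=\omega(e)$. Injectivity gives $r\,\omega(e)=1_s$.

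Thus centre pieces are the morphisms marked by automorphisms and satisfying \eqref{eq:deg}. Lax centre pieces are those marked by endomorphisms which $\pi$ inverts and satisfying \eqref{eq:deg}. By Proposition~\ref{prop:mark}, a morphism $k$ from $E$ to $\HH^{\inn}$ or $\HH^{\inn}_\ell$ is graded exactly when the marking of $z\circ k$ satisfies \eqref{eq:deg}. So that proposition gives equivalences
\[
\Cr(E,\HH^{\inn})\simeq\CP(E,\HH),\qquad\Cr(E,\HH^{\inn}_\ell)\simeq\CP_\ell(E,\HH).
\]
The identity corresponds to $z$ with $\omega(v)=w_v$. A vertical element of $z\circ k$, represented by $e\in k(x,(s,w))$ and $v:s\to t$, has mark $(vw)_1=w_v$. Hence the equivalences are given by precomposing this piece with $k$, and so are pseudonatural in $E$.

Finally we compute the structure recalled in Section~\ref{sec:review}. By \eqref{eq:omega}, the composite of two copies of $\gamma$ marks a pair $(e,e')$ by $\omega(e)\omega(e')$. Morphisms of $\CH$ act diagonally on pairs, and $\ell(e)_f=\omega(fe)$. So the label of $(e,e')$ is the product $\ell(e)\ell(e')$ in the group $\Inn_{\CH}(t)$. The unit of $\HH$ has identity marks, and hence identity labels. By Lemma~\ref{lem:slice}, the classifying morphisms are obtained by taking the fibres of these labellings, which gives the stated $\square_p$ and $J_p$. The braiding is \eqref{eq:omega} with $e=v$ and $y=v'$.
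\end{proof}

When $\CH$ and $\CC$ are groupoids, we have $\CH^{\inn}\cong\CH^{\aut}$ and $\CC^{\fac}\cong\CC^{\aut}$. Theorem~\ref{thm:main} then becomes the result of \cite[Section 9]{NS}, with the same formulas for multiplication and braiding. When $\CC=\mathbf 1$, its lax part is the description in \cite{DPS} of the lax centre of $[\CH,\Set]$. In general a fibre of the full centre depends on all the fibres to which it maps, as our last example shows.

\begin{example}
Let $K$ be a subgroup of a group $G$. Let $\CH$ have objects $0$ and $1$, with $\CH(0,0)=\CH(0,1)=G$, $\CH(1,1)=K$ and $\CH(1,0)=\varnothing$, composed by multiplication in $G$. It is fibred over the single arrow $0\to1$, and its fibres are groups. We have $\Inn_{\CH}(1)=K$, while
\[
\Inn_{\CH}(0)=\{x\in G:fxf^{-1}\in K\text{ for all }f\in G\}
\]
is the normal core $N$ of $K$. The fibre of the full centre over $0$ is the action groupoid of $G$ conjugating $N$, whereas the centre of the fibre is that of $G$ conjugating itself. If $K$ is not normal, an object $(1,w)$ with $w\in K\setminus N$ receives no morphism from the fibre over $0$. So the full centre of a fibration need not be a fibration.
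\end{example}

\end{document}
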